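# Relativistic stars in $R^2$-gravity with negative coupling: logarithmic tails and quantized Schwarzschild exteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static spherical stars are studied in $R+\alpha R^2$ gravity with $\alpha<0$, where numerical work indicates a mass that grows without bound and no Schwarzschild asymptotics. We treat the nonlinear equations analytically and prove that the exterior of every star with $1+2\alpha R>0$ is of one of two kinds. Either it is exactly Schwarzschild, or $-g_{tt}$ diverges as $\ln^2 r$ and the curvature oscillates with the universal amplitude $2/(r\sqrt{|\alpha|\ln r})$. The second kind occurs for almost all central data. Contrary to the numerical indication, the first kind occurs too. We construct infinitely many asymptotically flat stars, with no weak-field assumption, and derive a quantization rule for their proper radii. For a degenerate neutron gas there are infinitely many such stars for every $\alpha<0$.

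## I. Introduction

Cosmic acceleration and inflation have motivated many extensions of General Relativity (GR). Among the simplest are the $f(R)$ theories. Any such theory has to describe isolated bodies as well as the universe, and neutron stars test it in strong fields. The first question is whether it admits stars with an asymptotically flat field and a well-defined mass.

For $f(R)=R+\alpha R^2$ with $\alpha>0$, numerical models have an exponentially decaying curvature outside the star and a finite mass [1]. For $\alpha<0$ the curvature oscillates, and the literature disagrees on what this means.

Aparicio Resco et al. [2] obtained large apparent masses. Astashenok, de la Cruz-Dombriz and Odintsov [3], and then Astashenok, Baigashov and Lapin [4], found that the mass keeps growing with distance. They concluded that Schwarzschild asymptotics cannot be reached, although according to [4] the function $B=-g_{tt}$ still tends to a constant. García and Salgado [5] found an oscillating, non-convergent mass function and stressed that $R\sim1/r$ is too slow for asymptotic flatness. The same solutions have recently been used to study orbits, with the condition $B\to1$ imposed [6].

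These conclusions rest on integration over a finite range or on linearization. Exact matching to a Schwarzschild exterior has also been examined [7, 8]. It is overdetermined, and in [8] it was imposed numerically, for $\alpha>0$, by tuning the equation of state.

Here the negative-$\alpha$ result of [4] is replaced by three theorems.

1. The exterior of every star is determined at large distances, with no assumption at infinity. Unless it is Schwarzschild, $B$ has no finite limit.
2. Asymptotically flat stars form a null, nowhere dense set of central data.
3. They nevertheless exist, for a fixed equation of state, and obey a quantization rule.

Several tools are borrowed. Corrected energies are standard for oscillating scalar fields in cosmology; see [9] for that problem. The second theorem uses the symplectic argument behind the first law of mechanics [10]. The third is a nonlinear analogue of the classical non-radiating source, whose form factor vanishes at the relevant wave number [11].

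Section II contains the equations. The first two theorems are proved in Section III and the third in Section IV.

## II. Equilibrium equations for $f(R)=R+\alpha R^2$ gravity

We use geometrized units and signature $(-+++)$, so the trace equation is $6\alpha\Box R-R=8\pi T$. Throughout,

$$\alpha<0,\qquad k=(6|\alpha|)^{-1/2},\qquad \beta=1/\sqrt3 .$$

We assume $1+2\alpha R>0$ in the star and write $1+2\alpha R=e^{2\beta\phi}$. The Einstein-frame metric is

$$\tilde g=e^{2\beta\phi}g=-N^2dt^2+d\ell^2+r^2d\Omega^2,\qquad N=e^\nu .$$

The gravitational Lagrangian becomes $\tilde R-2(\partial\phi)^2+4W$, where

$$W(\phi)=\tfrac38k^2\left(1-e^{-2\beta\phi}\right)^2=\tfrac12k^2\phi^2+O(\phi^3).\tag{1}$$

The fluid is described by its enthalpy $h=\int_0^p dp/(\rho+p)$. The density $\rho(h)$ is continuous for $h\ge0$, and smooth and positive for $h>0$. After a rescaling of $t$, hydrostatic equilibrium reads $h=\beta\phi-\nu$.

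Put $\tilde\rho=e^{-4\beta\phi}\rho$, $\tilde p=e^{-4\beta\phi}p$ and $w=r\sqrt N$, and let a dot denote $d/d\ell$. The field equations are the Euler–Lagrange equations of

$$\mathcal L=N\dot r^2+2r\dot r\dot N+N+w^2\left(-\dot\phi^2+2W+8\pi\tilde p\right)\tag{2}$$

with vanishing Hamiltonian. Explicitly,

$$\ddot r=\dot r\dot\nu-r\left[\dot\phi^2+4\pi(\tilde\rho+\tilde p)\right],\tag{3}$$

$$(r^2\dot N)^{\textstyle\cdot}=w^2\left[2W+4\pi(\tilde\rho+3\tilde p)\right],\tag{4}$$

$$(w^2\dot\phi)^{\textstyle\cdot}=-w^2\left[W_\phi+4\pi\beta(\tilde\rho-3\tilde p)\right],\tag{5}$$

$$\dot r^2+2r\dot r\dot\nu=1+r^2\left(\dot\phi^2+2W+8\pi\tilde p\right).\tag{6}$$

The constraint (6) is preserved by (3)–(5).

At the centre, $r=\dot N=\dot\phi=0$ and $\dot r=1$. The free data are $h_c>0$ and $\phi_c$, that is, the central pressure and curvature. The usual contraction argument for the integrated equations (see [12] for GR) gives a unique local solution. While $h>0$ it is smooth in $\ell$, in the data and in the parameters.

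We call the solution a *star* if it stays regular up to a first zero of $h$. Beyond this surface we set $\rho=p=0$ and continue $r,N,\phi$ as $C^1$ functions. These are the junction conditions of $f(R)$ gravity [13]. Since $W\ge0$, Eqs. (4) and (6) give

$$\dot N>0,\qquad \dot r>0\qquad(\ell>0).\tag{7}$$

The physical metric has areal radius $r_J=e^{-\beta\phi}r$ and $B=e^{-2\beta\phi}N^2$. The mass functions of the two frames are

$$m_J=\frac{r_J}2\left[1-(\dot r-\beta r\dot\phi)^2\right],\qquad m_E=\frac r2\left(1-\dot r^2\right).\tag{8}$$

## III. Results for the field outside the star

**Theorem 1.** *The exterior of every star extends regularly to $\ell=\infty$, and $r\to\infty$. There are two possibilities.*

*1) If $R=\dot R=0$ at the surface, the exterior is the Schwarzschild solution with positive mass.*

*2) Otherwise there are constants $J>0$, $N_0$, $M_E$ and a continuous phase $\vartheta=kr+O(\ln r)$ such that*

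$$\sqrt B=J\ln r+N_0+O\!\left(\frac{\ln r}{r}\right),\qquad R=\frac{2\cos\vartheta+O(1/\ln r)}{r\sqrt{|\alpha|\ln r}},\tag{9}$$

$$m_J=\sqrt{\frac23}\,\frac{r\sin\vartheta}{\sqrt{\ln r}}+O\!\left(\frac r{\ln r}\right),\qquad m_E=M_E+O\!\left(\frac1{\ln r}\right).\tag{10}$$

Thus a star is asymptotically flat exactly in case 1. Boundedness of $B$ alone already forces that case.

*Proof.* In case 1, uniqueness gives $\phi\equiv0$ outside. Birkhoff's theorem applies, and $M=r^2\dot r\dot\nu>0$.

In case 2 define

$$E=\tfrac12\dot\phi^2+W,\qquad H=\frac{2\dot w}{w}=\dot\nu+\frac{2\dot r}r,\qquad D=\dot\nu^2+\frac{2\dot r^2}{r^2}.$$

By uniqueness $E$ never vanishes, and $H^2/3\le D\le H^2$. In vacuum, (3)–(6) give

$$\dot E=-H\dot\phi^2,\qquad H^2=D+\frac2{r^2}+4E,\qquad \dot H=2W-2\dot\phi^2-D.\tag{11}$$

*Step 1: global existence and decay.* Since $E$ decreases, $\dot\phi$, $W$ and $W_\phi$ are bounded. The inequality $\dot H\le2W-H^2/3$ bounds $H$, and by (7) it bounds $\dot\nu$ and $\dot r/r$. So the solution is global.

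Suppose $E\to E_\infty>0$. Then $H\ge2\sqrt{E_\infty}$, so $w$ grows at least exponentially and $\int\dot\phi^2d\ell<\infty$. As $\ddot\phi$ is bounded, $\dot\phi\to0$ and $W\to E_\infty$. Hence $\phi$ tends to a finite nonzero limit or to $+\infty$.

A finite limit would give $\ddot\phi$ a nonzero limit, which is impossible. If $\phi\to+\infty$, then $w^2\dot\phi$ eventually decreases by (5). Then $\dot\phi\le C/w^2$, and $\phi$ is bounded above. Both cases are excluded, so $E\to0$. For large $\ell$ we therefore have

$$|\phi|+|\dot\phi|\le C\sqrt E\le CH .$$

*Step 2: decay of $H$.* The function $\hat H=H+2\phi\dot\phi$ equals $H(1+o(1))$. For small $\phi$ we have $W\le\phi W_\phi$, so eventually

$$\dot{\hat H}=-D+2(W-\phi W_\phi)-2H\phi\dot\phi\le-\hat H^2/4 .$$

Hence $H=O(1/\ell)$. By (11), $E=O(\ell^{-2})$, $\dot H=O(\ell^{-2})$ and $1/r=O(1/\ell)$.

*Step 3: an adiabatic invariant.* Set $V=\frac12w^2\phi\dot\phi$ and $G=w^2(\frac12\phi W_\phi-W)$. Then $V=O(w^2E)$ and $G=O(w^2E/\ell)$. Equation (5) gives

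$$w^2\left(\tfrac12\dot\phi^2-W\right)=\dot V+G,\qquad (w^2E)^{\textstyle\cdot}=-H(\dot V+G).$$

The quantity $I=w^2E+HV=w^2E\,(1+O(1/\ell))$ thus obeys

$$\dot I=\dot HV-HG=O(\ell^{-2})\,I .$$

Integrating $\ln I$, we obtain

$$w^2E=J+O(1/\ell),\qquad 0<J<\infty.\tag{12}$$

It follows that $G=c_3w^2\phi^3+O(\ell^{-2})$ with a constant $c_3$. Let $Q=\phi^2\dot\phi/k^2+2\dot\phi^3/(3k^4)$. From $\ddot\phi=-k^2\phi+O(\sqrt E/\ell)$ we get $(w^2Q)^{\textstyle\cdot}=-w^2\phi^3+O(\ell^{-2})$. Therefore

$$w^2\left(\tfrac12\dot\phi^2-W\right)=\dot U+O(\ell^{-2}),\qquad U=V-c_3w^2Q=O(1).\tag{13}$$

*Step 4: the metric.* Let $\xi=\dot r/N>0$. By (3), $\dot\xi=-r\dot\phi^2/N\le0$. By (3) and (6), $\dot m_E=\xi w^2(\frac12\dot\phi^2-W)$. So

$$(m_E-\xi U)^{\textstyle\cdot}=-\dot\xi U+O(\ell^{-2}).\tag{14}$$

The right side is integrable, and $m_E$ is bounded. This gives $\dot r=1+O(1/\ell)$ and $r=\ell+O(\ln\ell)$.

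Equations (4), (12) and (13) give $(r^2\dot N)^{\textstyle\cdot}=J-\dot U+O(1/\ell)$. Two integrations yield

$$N=J\ln r+N_0+O(\ln r/r).$$

Hence $\xi=O(1/\ln r)$, and integrating (14) to infinity gives the formula for $m_E$.

*Step 5: the curvature.* Write $k\phi=-\mathcal A\cos\vartheta$ and $\dot\phi=\mathcal A\sin\vartheta$ with $\mathcal A>0$. Equation (5) gives $\dot\vartheta=k+O(1/\ell)$, and (12) gives

$$\mathcal A^2=\frac{2J+O(1/r)}{Nr^2}=\frac{2+O(1/\ln r)}{r^2\ln r}.$$

Substitution into $R=(e^{2\beta\phi}-1)/2\alpha$, into $B$ and into (8) completes the proof. ∎

The leading amplitudes of $R$ and $m_J$ do not depend on the star. The divergence of $B$ is slow, so over a finite range it can look like convergence.

Suppose one normalizes $B$ at a cutoff $r_c$ and reads off a mass $M(r)=\frac r2[1-B(r)/B(r_c)]$. For fixed $0<x<1$, Eq. (9) gives

$$M(xr_c)\sim x\ln(1/x)\,\frac{r_c}{\ln r_c}.$$

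This mass grows almost linearly with the cutoff, in agreement with the unbounded growth reported in [3, 4].

Next we show that case 1 is exceptional.

**Theorem 2.** *Fix $\alpha<0$ and the equation of state. Near each of its points, the set of central data $(h_c,\phi_c)$ of asymptotically flat stars lies in a $C^1$ curve. In particular, it has measure zero and is nowhere dense.*

*Proof.* At the surface of such a star, $\dot h=-\dot\nu<0$. In a surface layer $0\le h\le h_1$ we may take $h$ as the independent variable, with $\nu=\beta\phi-h$. The equations are then continuous in $h$ and smooth in the unknowns.

Nearby data therefore also give stars. The state $X=(r,N,\phi,\dot r,\dot N,\dot\phi)$ on the level $h$ is a $C^1$ function $X_h$ of the data, and its derivative is continuous down to $h=0$.

The map $X_0$ is an immersion. Indeed, a variation of the data that leaves $X_0$ fixed to first order also leaves $X_{h_1}$ fixed. On that level $\delta X+\dot X\,\delta\ell=0$ for some number $\delta\ell$. Both terms solve the linearized equations, so the relation holds down to the centre. There $\delta r=0$ and $\dot r=1$. Hence $\delta\ell=0$, and the variation is zero.

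The momenta of (2) are

$$\pi_r=2N\dot r+2r\dot N,\qquad \pi_N=2r\dot r,\qquad \pi_\phi=-2w^2\dot\phi .$$

Consider the symplectic form

$$\Omega=d\pi_r\wedge dr+d\pi_N\wedge dN+d\pi_\phi\wedge d\phi .$$

Its pullback to the plane of data does not depend on $\ell$. It vanishes at the centre, where $r=\pi_N=\pi_\phi=0$ for all data. Because the Hamiltonian is zero, it also vanishes when $\ell$ depends on the data. So $X_h^*\Omega=0$ for $h>0$, and by continuity for $h=0$.

Suppose now that the surface values of $\phi$ and $\dot\phi$ both have zero differential at our star. On the surface $N=e^{\beta\phi}$, so $dN=0$. Also (6) gives $\pi_r=N[\dot r+(1+2r^2E)/\dot r]$. Hence

$$0=X_0^*\Omega=(1-\dot r^{-2})\,d\dot r\wedge dr .$$

Here $\dot r^2=1-2M/r<1$. Some nonzero variation therefore annihilates $dr$ and $d\dot r$, and by (6) also $d\dot N$. This contradicts the immersion property.

So one of the two surface values has nonzero differential. Its zero set is the required curve. ∎

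## IV. Asymptotically flat stars in $R^2$-gravity

We now show that the exceptional set is not empty. Assume

$$\rho(h)=h^n\gamma(h),\qquad 0\le n<2,\qquad \gamma\ \text{smooth and positive on }[0,\infty).\tag{15}$$

The exponent $n$ restricts only the behaviour at the surface. The class contains bag-model quark matter and uniform density ($n=0$), polytropes of index $n<2$, and the ideal degenerate neutron gas ($n=3/2$).

Let $L(\eta)$ be the proper radius of the GR star with central enthalpy $\eta$. Fix any $\eta_{\max}$ such that $L$ is finite on $(0,\eta_{\max}]$. Define

$$\Theta(\alpha,\eta)=\frac{L(\eta)}{\sqrt{6|\alpha|}}-\frac{(n+1)\pi}2 .\tag{16}$$

**Theorem 3.**

*1) For each $d\in(0,\pi/2)$ there is $j_0$ with the following property. Let $j\ge j_0$ be an integer. Take any continuous path in the region $\alpha<0$, $0<\eta\le\eta_{\max}$ along which $\Theta$ passes from $j\pi-d$ to $j\pi+d$. At some point $(\alpha,\eta)$ of the path there is a star with $\nu(0)=-\eta$ and an exactly Schwarzschild exterior.*

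*This star has $h_c=\eta(1+O(1/j))$. Its mass and radius are those of the GR star with central enthalpy $\eta$, up to relative errors $O(j^{-2}\ln j)$.*

*2) Conversely, fix $C$. Asymptotically flat stars with $\nu(0)=-\eta\ge-\eta_{\max}$ and $|\phi_c|\le C\eta/(kL)$ satisfy $\sin\Theta\to0$ uniformly as $kL\to\infty$.*

The condition in part 2 allows central curvatures of order $kL\rho_c$, much larger than in GR. Three choices of path give the following.

**Corollary.**

*(a) Every GR star with $\eta\le\eta_{\max}$ is a limit of asymptotically flat stars with couplings*

$$\alpha_j=-\frac{L^2}{6\pi^2\left[j+\frac{n+1}2+o(1)\right]^2},\qquad j\to\infty .$$

*(b) Fix $0<\eta_1<\eta_2\le\eta_{\max}$. For every sufficiently small $|\alpha|$, at least $k|L(\eta_2)-L(\eta_1)|/\pi-2$ asymptotically flat stars have $\eta\in[\eta_1,\eta_2]$.*

*(c) If $1<n<2$, there are infinitely many asymptotically flat stars for every $\alpha<0$.*

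For (c), one uses that $L$ is of order $\eta^{(1-n)/2}$, as shown below, and so diverges as $\eta\to0$.

### A. Scaled equations

Measure lengths in the unit $\ell_*=(\eta^{1-n}/4\pi)^{1/2}$. Put $s=\ell/\ell_*$, $\kappa=k\ell_*$ and $\epsilon=1/\kappa$, and write

$$\nu=\eta(v-1),\qquad \phi=\eta\epsilon^2y,\qquad h=\eta\theta,\qquad \theta=1-v+\beta\epsilon^2y .$$

Dropping a constant factor, we now take $w=re^{\eta v/2}$. Define

$$\sigma_a=\eta^{-n}(\rho+ap),\qquad \lambda=e^{-4\beta\phi},\qquad W_1=\frac{2W}{k^2\phi^2},\qquad W_2=\frac{W_\phi-k^2\phi}{k^2\phi^2}.$$

Since $p(h)=\int_0^he^{h-t}\rho(t)\,dt$, each $\sigma_a$ is $\theta^n$ times a smooth function of $(\theta,\eta)$, including at $\eta=0$. The functions $W_1,W_2$ are smooth in $\phi$ and independent of $k$.

With a prime for $d/ds$, Eqs. (3)–(5) become

$$r''=\eta r'v'-\eta r\left(\lambda\sigma_1+\eta\epsilon^4y'^2\right),\tag{17}$$

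$$(w^2v')'=w^2Y,\qquad Y=\lambda\sigma_3+\eta\epsilon^2y^2W_1,\tag{18}$$

$$(w^2y')'=\kappa^2w^2(S-y),\qquad S=-\beta\lambda\sigma_{-3}-\eta\epsilon^2y^2W_2.\tag{19}$$

The function $u=wy$ obeys

$$u''+\kappa^2u=\kappa^2F,\qquad F=wS+\epsilon^2qu,\tag{20}$$

where

$$q=\frac{w''}w=\eta\left(\frac{r'v'}r-\frac{\eta v'^2}4-\lambda\sigma_1+\frac Y2-\eta\epsilon^4y'^2\right).\tag{21}$$

Setting $\epsilon=0$ in (17) and (18) gives the GR star $r_0,v_0,w_0,\theta_0$, with surface at $s_0=L/\ell_*$. At $\eta=0$ this is the Lane–Emden solution of index $n<5$, which has a simple first zero. In particular, every small $\eta_{\max}$ is admissible.

The zero $s_0$ is always simple. It is therefore continuous on $[0,\eta_{\max}]$, and bounded above and away from zero. Thus $\kappa$ is comparable to $kL$. All estimates below are uniform in $\eta$.

Continue the GR solution a short fixed distance, to $s_1>s_0$. For $\theta<0$ use $\sigma_a=0$ if $n>0$, and a smooth extension if $n=0$. Then $r_0'$ on $[0,s_1]$ and $-\theta_0'$ on $[s_0/2,s_1]$ have positive lower bounds. Finally put

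$$F_0=-\beta w_0\sigma_{-3}(\theta_0),\qquad Z_0=\kappa\int_0^{s_0}e^{-i\kappa t}F_0\,dt,\qquad \bar n=\min(n,1).$$

### B. The form factor of the GR star

**Lemma 1.** *As $\epsilon\to0$, uniformly for $s\le s_1$,*

$$\int_0^se^{-i\kappa t}F_0'\,dt=O(\epsilon^{\bar n}),\qquad Z_0=O(\epsilon^{\bar n}),\qquad \operatorname{Im}Z_0=K\epsilon^n\left(\sin\Theta+o(1)\right),$$

*where $K=\beta\,\Gamma(n+1)\gamma(0)w_0(s_0)|\theta_0'(s_0)|^n>0$.*

*Proof.* Let $x=s_0-s$. Set $n_*=2$ for $n<1$ and $n_*=3$ for $n\ge1$. The GR equations show that $\theta_0,w_0\in C^{n_*}[0,s_0]$. Since $\theta_0$ has a simple zero, $F_0=x^nP(x)$ with $P\in C^{n_*-1}$ and $xP^{(n_*)}$ bounded. Moreover $\Gamma(n+1)P(0)=-K$.

The first estimate is trivial for $n=0$. For $n>0$ we have $F_0'=O(x^{n-1})$ and $F_0''=O(x^{n-2})$, with $F_0''$ bounded if $n=1$. Estimate the integral directly on $x<\epsilon$ and integrate by parts once on $x>\epsilon$. This gives $O(\epsilon^n+\epsilon)$. The second estimate follows from the first by parts.

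For the third, take a smooth cutoff $\chi(x)$ equal to 1 near the surface and to 0 near the centre. The remainder $T=F_0-P(0)x^n\chi$ vanishes at both ends of $[0,s_0]$. If $n>0$, then $T'(s_0)=0$ too. The derivative $T^{(n_*)}$ is bounded for integer $n$ and is $O(x^{n+1-n_*})$ otherwise, so it is integrable. Integrating by parts $n_*$ times gives

$$\kappa\int_0^{s_0}T\sin\kappa t\,dt=O(\epsilon^{n_*-1})=o(\epsilon^n).$$

For the main term we use the endpoint formula [14]

$$\kappa\int_0^\infty e^{i\kappa x}x^n\chi\,dx=\Gamma(n+1)e^{i\pi(n+1)/2}\epsilon^n+o(\epsilon^n).$$

Its contribution to $Z_0$ is $-K\epsilon^ne^{-i\Theta}+o(\epsilon^n)$. ∎

### C. The nonlinear estimate

We must show that the back-reaction of the scalar field is smaller than this form factor. Put $\delta=\epsilon^2\ln\kappa$. Let $\mu=n$ for $0<n<1$, and $\mu=1$ otherwise.

**Lemma 2.** *Fix $C_0$. Let $c=\epsilon y(0)$ satisfy $|c|\le C_0$, and put $b=|c|+\epsilon^{\bar n}$. For small $\epsilon$ the solution is a star with surface at $s_*=s_0+O(\delta)$. The quantity*

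$$Z=e^{-i\kappa s_*}(\epsilon u'+iu)\big|_{s=s_*}$$

*is continuous in $(c,\kappa,\eta)$, and*

$$Z=c+Z_0+O(\mathcal E),\qquad \mathcal E=\epsilon b\ln\kappa+\delta^\mu.\tag{22}$$

*Proof.* Note that $\epsilon\le b\le C_0+1$ and $\mathcal E=o(b)$. Let $\tau=s+\epsilon$. For a constant $\Lambda>1$ to be chosen, consider an interval $[0,\hat s)\subset[0,s_1]$ on which $\theta>0$ and

$$|y|\le\Lambda\left(1+\frac b\tau\right),\qquad |y'|\le\frac{\Lambda\kappa b}\tau,\qquad \Delta(s):=\sup_{[0,s]}\left(|r'-r_0'|+|v-v_0|\right)\le\epsilon.\tag{23}$$

These inequalities are strict at $s=0$. We show that they stay strict if $\Lambda$ is large and $\epsilon$ is then taken small. Constants in $O_\Lambda$ may depend on $\Lambda$; constants called $C$ do not.

Under (23), $r$ and $w$ are comparable to $s$, and

$$y=O_\Lambda(1/\tau),\qquad \epsilon^2\left(|y|+y^2+|y'|\right)=O_\Lambda(\epsilon b/\tau).\tag{24}$$

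*Step 1: the metric.* The weight $\omega=1+|s-s_0|^{\mu-1}$ is integrable, and

$$|\sigma_a(\theta)-\sigma_a(\theta_0)|\le C\omega|\theta-\theta_0|.$$

For $0<n<1$ this follows from $|\theta^n-(\theta_0)_+^n|\le|\theta_0|^{n-1}|\theta-\theta_0|$. In the other cases $\sigma_a$ is Lipschitz.

Now use $v'=w^{-2}\int_0^sw^2Y\,dt$ and $w/w_0=1+O(\Delta)$. Subtracting the GR equations from (18) and (17), we find

$$|v'-v_0'|\le C\Delta+O_\Lambda(\epsilon^2/\tau),\qquad |r''-r_0''|\le C\omega\Delta+O_\Lambda(\omega\epsilon^2/\tau).$$

Gronwall's inequality gives $\Delta=O_\Lambda(\delta)$, which improves the last bound in (23). It also gives

$$w'-w_0'=O_\Lambda(\delta),\qquad \theta-\theta_0=O_\Lambda\!\left(\delta+\frac{\epsilon^2}\tau\right),\qquad \theta'-\theta_0'=O_\Lambda\!\left(\delta+\frac{\epsilon b}\tau\right).\tag{25}$$

So $\theta$ is bounded away from zero for $s\le s_0/2$, and it is strictly decreasing afterwards. Each $\sigma_a(\theta)$ has total variation $O_\Lambda(1)$.

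*Step 2: the source.* We claim that

$$\int_0^{\hat s}|F'-F_0'|\,ds=O_\Lambda(\mathcal E).\tag{26}$$

With $\sigma=\sigma_{-3}$, write

$$F-F_0=-\beta\left[w\sigma(\theta)-w_0\sigma(\theta_0)\right]-\beta w(\lambda-1)\sigma(\theta)-\eta\epsilon^2wy^2W_2+\epsilon^2qu .$$

Consider the first term. For $s\le s_0/2$, and everywhere if $n=0$, the function $\sigma$ is smooth. There (25) bounds the variation by $O_\Lambda(\epsilon b\ln\kappa)$.

For $n>0$ and $s\ge s_0/2$ we have $|\theta-\theta_0|\le C_\Lambda\delta$. On the interval where $\theta_0\le2C_\Lambda\delta$, monotonicity shows that both $w\sigma(\theta)$ and $w_0\sigma(\theta_0)$ have variation $O_\Lambda(\delta^n)$. Elsewhere $\theta$ is comparable to $\theta_0$, so

$$|\sigma_\theta(\theta)-\sigma_\theta(\theta_0)|=O_\Lambda(\delta\theta_0^{n-2}),$$

with $O_\Lambda(\delta)$ in place of the right side if $n=1$. This integrates to $O_\Lambda(\delta^\mu)$. Since $\sigma_\theta(\theta_0)$ is integrable, the remaining differences contribute $O_\Lambda(\epsilon b\ln\kappa)$ by (25).

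For the other three terms, (17)–(19) and (24) give

$$v',\,r''=O_\Lambda(s),\qquad v'',\,q,\,u=O_\Lambda(1),\qquad \epsilon^2y''=O_\Lambda(1/s),\qquad u'=O_\Lambda(\kappa b).$$

Let $\Sigma=\sum_{a=1,\pm3}|(\sigma_a(\theta))'|$. Differentiating (21) gives $q'=O_\Lambda(1/s+\Sigma)$. Since $|u|/s\le C|y|$, the derivative of each of the three terms is $O_\Lambda(\epsilon b/\tau+\epsilon^2\Sigma)$. Integration proves (26).

As $F(0)=F_0(0)=0$, we also have $F-F_0=O_\Lambda(\mathcal E)$.

*Step 3: closing the bounds.* By (20), the function $\zeta=\epsilon u'+i(u-F)$ satisfies

$$e^{-i\kappa s}\zeta(s)=c-i\int_0^se^{-i\kappa t}F'\,dt.\tag{27}$$

Lemma 1, Eq. (26) and $\mathcal E=o(b)$ imply $|\zeta|\le Cb$ for small $\epsilon$. Hence

$$|u'|\le C\kappa b,\qquad |u|\le C\min(\kappa bs,\ s+b),$$

and so $|y|\le C(1+b/\tau)$.

For $s\ge\epsilon$, the identity $y'=(u'-w'y)/w$ gives $|y'|\le C\kappa b/\tau$. For $s\le\epsilon$, integration of (19) gives $|y'|\le C\kappa^3bs\le C\kappa b/\tau$.

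Choose $\Lambda$ larger than these constants. Then (23) persists until $\theta$ vanishes. By (25) this happens at $s_*=s_0+O(\delta)$, with $\theta'(s_*)<0$. Continuity of $Z$ follows on taking $h$ as the variable near the surface, as in Theorem 2.

Finally, (26), (27) and an integration by parts give

$$Z=c+\kappa\int_0^{s_*}e^{-i\kappa t}F_0\,dt+O(\mathcal E).$$

Replacing $s_*$ by $s_0$ costs $O(\kappa\delta^{1+n})$. This is $O(\delta^\mu)$ for $n>0$. For $n=0$ it is $O(\epsilon b\ln\kappa)$, because then $b\ge1$. ∎

### D. Proof of Theorem 3

By Theorem 1, the exterior is Schwarzschild exactly when $Z=0$.

Choose $C_1\ge1$ with $|Z_0|\le\frac12C_1\epsilon^{\bar n}$, and let $c=C_1\epsilon^{\bar n}z$ with $-1\le z\le1$. Then $b=O(\epsilon^{\bar n})$, and since $n<2$,

$$\mathcal E=O\left(\epsilon^{1+\bar n}\ln\kappa+\delta^\mu\right)=o(\epsilon^n).$$

The two lemmas give

$$\operatorname{Re}Z=C_1\epsilon^{\bar n}z+\operatorname{Re}Z_0+o(\epsilon^n),\qquad \operatorname{Im}Z=K\epsilon^n\left(\sin\Theta+o(1)\right).\tag{28}$$

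Restrict the given path to a subpath that joins the levels $\Theta=j\pi\pm d$ and stays between them. On it $\kappa$ is comparable to $j$. So for large $j$, $Z$ is continuous on the rectangle formed by $z$ and the path parameter.

By (28), $\operatorname{Re}Z$ has opposite signs on the sides $z=\pm1$, and $\operatorname{Im}Z$ has opposite signs on the other two sides. The Poincaré–Miranda theorem [15] states that a continuous map of a rectangle into the plane with these signs has a zero. This gives the star.

Its central enthalpy is $\eta(1+\beta\epsilon c)$. Its radius and mass are the surface values of $\ell_*r$ and $\ell_*\eta\,r^2r'v'$. By Step 1 of Lemma 2 they differ from the GR values by a relative amount $O(\delta)$. This proves part 1.

In part 2, the hypothesis says that $c$ is bounded. If $Z=0$, then (22) gives $|c|\le C\epsilon^{\bar n}+o(b)$. Hence $b=O(\epsilon^{\bar n})$, the second formula in (28) applies, and $\sin\Theta=o(1)$. ∎

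## V. Conclusion

For $\alpha<0$, a static spherical star in $R+\alpha R^2$ gravity is asymptotically flat only if its scalar curvature vanishes identically outside. Any exterior curvature, however small, makes $B$ diverge as $\ln^2r$. The Jordan-frame mass function then oscillates between arbitrarily large positive and negative values, while the Einstein-frame mass function converges. Almost all stars behave in this way. The negative conclusion of [3, 4] is therefore proved for generic central data, and the normalization $B\to1$ is impossible for these solutions.

That conclusion does not hold for all stars. For the equations of state (15), the exterior oscillation cancels exactly in configurations whose proper radius obeys

$$L=\pi\sqrt{6|\alpha|}\left(j+\frac{n+1}2+o(1)\right),\qquad j\to\infty .$$

Their masses and radii are close to those of GR. Both the central pressure and the central curvature must be tuned, so a numerical scan can easily miss them.

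These results concern equilibrium. The scalar mode is tachyonic for $\alpha<0$ [16], and no stability is claimed. The existence theorem leaves open the lowest values of $j$, surface exponents $n\ge2$, and equations of state with phase transitions.
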